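\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{An elementary proof of the classification of endotrivial complexes}
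\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a field $k$ of characteristic $p>0$, Miller showed that the Picard group $\calE_k(G)$ of the bounded homotopy category of $p$-permutation $kG$-modules is the direct sum of $\Hom(G,k^\times)$ and the group of Borel-Smith functions on the $p$-subgroups of $G$. We give a short proof which assumes only textbook facts. It uses no Dade groups, biset functors, equivariant spectra or character theory. In particular, we do not quote the realization of Borel-Smith functions by virtual real representations, but obtain it by a direct induction.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a field $k$ of characteristic $p>0$. A bounded complex $C$ of $p$-permutation $kG$-modules is \emph{endotrivial} if $C^*\otimes_k C\simeq k[0]$. The homotopy classes of these complexes form the Picard group $\calE_k(G)$ of $K^b({}_{kG}\triv)$. In \cite{Mil1}, Miller attached to $C$ an integer $h_C(Q)$ for each $p$-subgroup $Q$, and in \cite{Mil3} he determined which functions $h_C$ occur. The purpose of this paper is to give an elementary proof of his classification.

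\begin{theorem*}[Theorem \ref{thm:main}]
For every finite group $G$, the sequence
\[0\to \Hom(G,k^\times)\to \calE_k(G)\xrightarrow{h} CF_b(G,p)\to 0\]
is split exact, where $CF_b(G,p)$ is the group of Borel-Smith functions (Definition \ref{def:bs}). For a $p$-group, $h$ is therefore an isomorphism.
\end{theorem*}

We know of two earlier proofs. For a $p$-group, Miller \cite{Mil3} embeds $\calE_k(G)$ in a group of relatively endotrivial complexes \cite{Mil2}, maps that group to the Dade group, and applies an exact sequence of biset functors due to Bouc and Yal\c{c}\i n \cite{BY}. Fuhrmann \cite[Section 7]{Fu} treats $p$-groups without the Dade group, using equivariant spectra and representation spheres. He quotes the fixed point theory of Smith and Borel \cite[III.4]{tD}, as well as the theorem of Dotzel-Hamrick and tom Dieck that a Borel-Smith function on a $p$-group is the dimension function of a virtual real representation (\cite{DH}, \cite[III.5]{tD}). The treatment of that theorem in \cite{tD} builds in turn on the theory of Adams operations. For general $G$, both authors use Miller's descent from a Sylow subgroup \cite[Section 6]{Mil3}. In each proof, then, the existence of enough endotrivial complexes is imported from an earlier theorem on Borel-Smith functions.

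We keep the representation spheres, which already appear informally in \cite[Section 5]{Mil3}, and we keep Miller's idea of inducing from a Sylow subgroup. However, we quote no result on Borel-Smith functions, endotrivial complexes or endopermutation modules. Two observations take their place.

First, one lemma on minimal complexes (Lemma \ref{lem:minimal}) does all of the homological work. It yields the kernel of $h$, the Borel-Smith conditions, the invertibility of spheres and the descent from a Sylow subgroup.

Second, suppose a Borel-Smith function on a $p$-group vanishes on all subgroups containing a central subgroup $Z$ of order $p$. If $N>Z$ is normal of order $p^2$, then the function is determined by its restriction to the centralizer of $N$ (Lemma \ref{lem:centralizer}). This turns the realization theorem into a short induction (Theorem \ref{thm:real}), in which irreducible representations, Galois actions and Schur indices play no part. We have not found this induction in the literature. Precedents for the individual steps are recorded in Remarks \ref{rem:pure}, \ref{rem:bs} and \ref{rem:real}.

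Besides general tools such as the K\"unneth and Mackey formulas and Fitting's lemma, we use two textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The ranks of the terms in the minimal free resolution of $k$ are $1,1,1,\dots$ for a nontrivial cyclic $p$-group, and $1,2,2,1$ repeated periodically for $Q_8$ when $p=2$ \cite[XII.7]{CE}. By the K\"unneth formula they are $1,2,3,\dots$ for $(\Z/p)^2$.
\item\label{F2} A finite $p$-group with no normal subgroup isomorphic to $(\Z/p)^2$ (equivalently, with no noncyclic abelian normal subgroup) is cyclic, generalized quaternion, or dihedral or semidihedral of order at least $16$ \cite[Theorem 5.4.10]{Go}.
\end{enumerate}

\textbf{Notation and conventions:} The letter $P$ always stands for a finite $p$-group, $S$ for a Sylow $p$-subgroup of $G$, and $s_p(G)$ for the set of $p$-subgroups of $G$. We put $Q^g=g^{-1}Qg$. The group of conjugation-invariant functions $s_p(G)\to\Z$ is $CF(G,p)$. A \emph{complex for $G$} is a bounded chain complex of finitely generated $p$-permutation $kG$-modules, that is, of modules having an $S$-stable basis. This class of modules is closed under direct summands, and each $k[P/Q]$ is an indecomposable $kP$-module. We write $M[0]$ for a module placed in degree $0$, $\simeq$ for homotopy equivalence, $\otimes$ for $\otimes_k$, and $\Omega^nk$ for the $n$th syzygy of $k$ in its minimal resolution.

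\section{Minimal complexes and pure complexes}

We begin with a concrete description of the Brauer construction; see \cite[Section 5.8]{Li} for background. For $Q\in s_p(G)$, this is the additive functor
\[{}_{kG}\triv\to{}_{k[N_G(Q)/Q]}\triv,\qquad M\mapsto M(Q)=M^Q\Big/\sum_{R<Q}\operatorname{tr}_R^Q(M^R).\]
If $B$ is a $Q$-stable basis of $M$, then the fixed set $B^Q$ gives a basis of $M(Q)$. In such bases, the matrix of $u(Q)$ is the submatrix of $u$ on the $Q$-fixed rows and columns.

\begin{prop}\label{prop:brauer}
Let $X,Y$ be complexes for $G$ and let $Q\in s_p(G)$.
\begin{enumerate}
\item $(X\otimes Y)(Q)\cong X(Q)\otimes Y(Q)$ and $X^*(Q)\cong X(Q)^*$ as complexes for $N_G(Q)/Q$.
\item If $N$ is a normal $p$-subgroup of $G$, then $\big(\Inf_{G/N}^G X(N)\big)(Q)\cong X(QN)$ as complexes of vector spaces.
\item If $D$ is a complex for $S$, then, as complexes of vector spaces,
\[(\Ind_S^G D)(Q)\cong\bigoplus_{g\in[G/S],\ Q^g\le S}D(Q^g).\]
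\end{enumerate}
\end{prop}
\begin{proof}
The natural maps in (a) are bijective, as one sees on product bases and dual bases. For (b), take $QN$-stable bases and use $(B^N)^Q=B^{QN}$. For (c), let $B$ be an $S$-stable basis of $D_i$. The elements $g\otimes b$ with $g\in[G/S]$ and $b\in B$ form a $G$-stable basis of $\Ind_S^GD_i$. Such an element is fixed by $Q$ exactly when $Q^g\le S$ and $Q^g$ fixes $b$.
\end{proof}

\begin{definition}
\begin{enumerate}
\item Let $C$ be endotrivial. By Proposition \ref{prop:brauer}(a), so is each $C(Q)$. The K\"unneth formula then shows that the total homology of $C(Q)$ is one-dimensional. Its degree is the \emph{h-mark} $h_C(Q)$, and $[C]\mapsto h_C$ is a homomorphism $h\colon\calE_k(G)\to CF(G,p)$.
\item Let $f\in CF(G,p)$. A complex $X$ is \emph{$f$-pure} if $H_i(X(Q))=0$ for all $Q\in s_p(G)$ and all $i\neq f(Q)$. In this case every direct summand of $X$ is $f$-pure, and $X^*\otimes X$ is $0$-pure.
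\item A complex is \emph{minimal} if it has no nonzero contractible direct summand.
\end{enumerate}
\end{definition}

Every complex is the direct sum of a minimal complex and a contractible one. In a minimal complex, no component $u\colon A\to A'$ of the differential $d$, between nonzero direct summands of consecutive terms, is invertible. Otherwise, writing $t$ for $u^{-1}$ extended by zero, the chain map $dt+td$ would be a projection onto the contractible subcomplex $A\to d(A)$.

\begin{lemma}\label{lem:minimal}
Let $X$ be a minimal complex for $P$ and let $Q\le P$. Suppose that $H_i(X(R))=0$ whenever $i\ne0$ and $Q\le R\le P$. Then $X_i(Q)=0$ for all $i\neq0$.
\end{lemma}
\begin{proof}
By downward induction on $Q$, we have $X_i(R)=0$ for $i\ne0$ and $R>Q$. Suppose that $X_i(Q)\neq0$ for some $i\ne0$. Replacing $X$ by $X^*$ if necessary, we may assume that $i>0$ and that $i$ is maximal. Then $d(Q)$ is injective on $X_i(Q)$.

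Choose $P$-stable bases of $X_i$ and $X_{i-1}$, and let $x$ be a $Q$-fixed basis element of $X_i$. Its stabilizer is exactly $Q$, by the inductive hypothesis. Let $\sigma$ be the sum of the elements of $N_P(Q)/Q$. Then $\sigma x\ne0$ in $X_i(Q)$. Hence there is a $P$-orbit $O$ in the basis of $X_{i-1}$ for which the component $u\colon k[Px]\to k[O]$ of $d$ satisfies
\[\sigma\cdot u(Q)(x)=u(Q)(\sigma x)\neq0.\]
In particular $\sigma y\ne0$ for some $y\in O^Q$. The stabilizer $R$ of $y$ equals $Q$: otherwise $p$ divides $|N_R(Q):Q|$, which forces $\sigma y=0$.

We may therefore view $u$ as an endomorphism of $k[P/Q]$. The map $u(Q)$ acts by a nonzero scalar on the fixed line $k\sigma$ of $k[P/Q](Q)=k[N_P(Q)/Q]$, so $u$ is not nilpotent. Since $k[P/Q]$ is indecomposable, $u$ is invertible by Fitting's lemma. This contradicts minimality.
\end{proof}

\begin{prop}\label{prop:pure}
Let $X$ be a complex for $G$.
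\begin{enumerate}
\item If $X$ is $0$-pure, then $X$ is the direct sum of $H_0(X)[0]$ and a contractible complex.
\item If $X$ is $f$-pure and the trivial module $k$ is a direct summand of $H_{f(1)}(X)$, then $X$ has an endotrivial direct summand $C$ with $h_C=f$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma \ref{lem:minimal} with $Q=1$, the minimal part of $\Res^G_SX$ is concentrated in degree $0$. So there is a $kS$-linear map $s\colon X\to X$ of degree $1$ with $dsd=d$. The average $|G:S|^{-1}\sum_{g\in[G/S]}gsg^{-1}$ is $kG$-linear and satisfies the same equation. Thus $X$ is a split complex of $kG$-modules, and so it is the direct sum of its homology and a contractible complex.

(b) Put $M=H_{f(1)}(X)$. The complex $\Hom_k(X,X)\cong X^*\otimes X$ is $0$-pure. Its $0$-cycles are the $k$-linear chain maps $X\to X$, and the action on homology identifies its $H_0$ with $\End_k(M)$. By (a), every $G$-fixed homology class is represented by a $G$-fixed cycle. Hence a $kG$-linear projection of $M$ onto $k$ is induced by a $kG$-linear chain map $e\colon X\to X$.

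For large $m$, Fitting's lemma gives $X=\im(e^m)\oplus\ker(e^m)$. The summand $C=\im(e^m)$ is $f$-pure with homology $k$. So $C^*\otimes C$ is $0$-pure with homology $k$, and (a) gives $C^*\otimes C\simeq k[0]$. Finally $h_C=f$, because $C$ is $f$-pure.
\end{proof}

\begin{remark}\label{rem:pure}
Lemma \ref{lem:minimal} is a version for complexes of the known criteria which detect split maps on Brauer quotients \cite[Propositions 5.8.11 and 5.10.7]{Li}. Lifting a summand of the homology, as in (b), is Rickard's technique for endosplit $p$-permutation resolutions \cite[Section 7]{Ri}. Miller applies both to endotrivial complexes in \cite{Mil1,Mil2}.
\end{remark}

\section{Periodicity and the Borel-Smith conditions}

In this section we show that all three Borel-Smith conditions express one fact: an endotrivial complex with a single nonzero h-mark, at the trivial subgroup, exhibits a period of $k$.

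\begin{definition}\label{def:bs}
A function $f\in CF(G,p)$ is a \emph{Borel-Smith function} if the following hold for all $p$-subgroups $K\trianglelefteq T$ of $G$. In (B2) and (B3), $\hat K/K$ is the unique subgroup of order $p$ in $T/K$.
\begin{enumerate}[label=(B\arabic*)]
\item If $T/K\cong(\Z/p)^2$, then $f(K)-\sum_{K<L<T}f(L)+pf(T)=0$.
\item If $T/K$ is cyclic of odd order $p$ or of order $4$, then $f(K)\equiv f(\hat K)\pmod 2$.
\item If $T/K\cong Q_8$, then $f(K)\equiv f(\hat K)\pmod 4$.
\end{enumerate}
These functions form a subgroup $CF_b(G,p)$. We abbreviate $CF_b(P,p)$ to $CF_b(P)$.
\end{definition}

\begin{lemma}\label{lem:period}
Let $C$ be an endotrivial complex for $P\ne1$ with $h_C(Q)=0$ for all $Q\neq1$, and put $n=|h_C(1)|$. Then $\Omega^nk\cong k$. Consequently $n=0$ if $P\cong(\Z/p)^2$, $n$ is even if $P$ is cyclic of order greater than $2$, and $4\mid n$ if $P\cong Q_8$.
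\end{lemma}
\begin{proof}
We may assume that $C$ is minimal and, after dualizing, that $h_C(1)=n>0$. By Lemma \ref{lem:minimal}, for each $Q\ne1$ the complex $C(Q)$ is concentrated in degree $0$, where it must have dimension one. Counting fixed basis elements, we find that $C_i$ is free for $i\ne0$ and that $C_0\cong k\oplus F$ with $F$ free.

If the lowest nonzero term had negative degree, the differential into it would be a surjection onto a free module. If the highest had degree greater than $n$, the differential out of it would be an injection of a free, hence injective, module. Either map would split, contrary to minimality. So we have an exact sequence
\[0\to k\to C_n\to\dots\to C_1\to k\oplus F\to0\]
with $C_1,\dots,C_n$ free, and $\Omega^nk\cong k$ follows.

The sequence of ranks in \ref{F1} is therefore periodic with period dividing $n$. This settles the cases $(\Z/p)^2$ and $Q_8$. For cyclic $P$, the odd syzygies of $k$ have dimension $|P|-1$, which settles the remaining case.
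\end{proof}

\begin{prop}\label{prop:necessary}
If $C$ is an endotrivial complex for $G$, then $h_C\in CF_b(G,p)$.
\end{prop}
\begin{proof}
Let $K\trianglelefteq T$ be as in one of the three conditions. The complex $(\Res^G_TC)(K)$ is endotrivial for $T/K$, with h-marks $Q/K\mapsto h_C(Q)$. So we may assume that $K=1$ and $G=T$. Put $f=h_C$. By Proposition \ref{prop:brauer}(b), the group $\im(h)$ contains $Q\mapsto f(QN)$ for every $N\trianglelefteq T$. It therefore contains
\[Q\mapsto f(Q)-\sum_{1<L<T}f(QL)+pf(T)\quad\text{in case (B1)},\qquad Q\mapsto f(Q)-f(Q\hat K)\quad\text{otherwise.}\]
These functions vanish at every $Q\ne1$. For the first, one of the $p+1$ groups $QL$ is $Q$ and the other $p$ are $T$. For the second, $Q$ contains $\hat K$. Lemma \ref{lem:period}, applied to the value at $Q=1$, now gives the required condition.
\end{proof}

\begin{remark}\label{rem:bs}
Proposition \ref{prop:necessary} is due to Miller \cite{Mil2}; see \cite{HY} for an analogue over the orbit category. Removing inflated complexes, as we just did, is a special case of the passage to faithful complexes in \cite{Mil1}.
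\end{remark}

\section{Realization for $p$-groups}

For a finite-dimensional real representation $V$ of $P$, define $\Dim V\colon Q\mapsto\dim_\R V^Q$. We extend $\Dim$ additively to the group $R_\R(P)$ of virtual representations.

\begin{prop}\label{prop:sphere}
For each $V\in R_\R(P)$, there is an endotrivial complex for $P$ with h-marks $\Dim V$. In particular, $\Dim V\in CF_b(P)$.
\end{prop}
\begin{proof}
Since $\im(h)$ is a group, we may assume that $V$ is an actual nonzero representation. Choose a basis $v_1,\dots,v_n$ and let $\Pi$ be the convex hull of the vectors $\pm gv_i$ with $g\in P$. This is a $P$-stable polytope with $0$ in its interior. Let $\Delta$ be the barycentric subdivision of its boundary. The vertices of a simplex of $\Delta$ are barycenters of faces of distinct dimensions, and we order them by dimension. Then $P$ permutes the ordered simplices, and an element which stabilizes a simplex fixes it pointwise. Thus the $Q$-fixed simplices triangulate $\partial\Pi\cap V^Q$, a sphere of dimension $\dim V^Q-1$ (empty if $V^Q=0$).

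Let $X$ be the augmented chain complex of $\Delta$ over $k$, with the $j$-simplices in degree $j+1$. Then $X(Q)$ is the corresponding complex of the $Q$-fixed sphere, so its homology is $k$, in degree $\dim V^Q$. Now apply Propositions \ref{prop:pure}(b) and \ref{prop:necessary}.
\end{proof}

We say that $f$ \emph{vanishes above} a subgroup $Z$ if $f(Q)=0$ for all $Q\ge Z$. The next lemma drives the induction.

\begin{lemma}\label{lem:centralizer}
Let $Z<N$ be normal subgroups of $P$ of orders $p$ and $p^2$, and put $P_0=C_P(N)$. Then $|P:P_0|\le p$. If $f\in CF_b(P)$ vanishes above $Z$, then
\[f(Q\cap P_0)=p\,f(Q)\qquad\text{for all }Q\not\le P_0.\]
In particular, if $f$ also vanishes on all subgroups of $P_0$, then $f=0$.
\end{lemma}
\begin{proof}
Choose $x\in N\setminus Z$. Since $Z$ is central in $P$ and $N/Z$ is central in $P/Z$, the equation $y^x=y\lambda(y)$ defines a homomorphism $\lambda\colon P\to Z$. Its kernel is $C_P(x)=P_0$, so $|P:P_0|\le p$.

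Let $Q\not\le P_0$ and put $K=Q\cap P_0$. If $Z\le Q$, then $f(K)=f(Q)=0$. Otherwise $QZ/K\cong Q/K\times Z\cong(\Z/p)^2$. The subgroups strictly between $K$ and $QZ$ are then $KZ$ and the $p$ conjugates
\[Q^{x^j}=\{y\lambda(y)^j\mid y\in Q\},\qquad 0\le j<p.\]
Since $f(KZ)=f(QZ)=0$, condition (B1) reads $f(K)=pf(Q)$.
\end{proof}

\begin{theorem}[Dotzel-Hamrick, tom Dieck]\label{thm:real}
Every $f\in CF_b(P)$ equals $\Dim V$ for some $V\in R_\R(P)$.
\end{theorem}
\begin{proof}
We use induction on $|P|$, the case $P=1$ being clear. Suppose that $f\in CF_b(P)$ and $1\ne L\trianglelefteq T\le P$. Then $Q/L\mapsto f(Q)$ is a Borel-Smith function on the smaller group $T/L$. Realizing it and inflating, we obtain $U\in R_\R(T)$ with
\begin{equation}\label{eq:ind}
(\Dim U)(Q)=f(QL)\qquad\text{for all }Q\le T.
\end{equation}

If $P$ has a normal subgroup $N\cong(\Z/p)^2$, fix one, and choose a subgroup $Z<N$ of order $p$ which is central in $P$. Otherwise let $Z$ be any central subgroup of order $p$. Take $U$ as in \eqref{eq:ind} for $L=Z$ and $T=P$. Then $f-\Dim U$ vanishes above $Z$, and it is a Borel-Smith function by Proposition \ref{prop:sphere}. So we may assume that $f$ vanishes above $Z$.

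\smallskip
\emph{Case 1: $P$ has a normal subgroup $N\cong(\Z/p)^2$.} Put $P_0=C_P(N)$, and let $L_1,\dots,L_p$ be the subgroups of order $p$ of $N$ other than $Z$. We claim that
\begin{equation}\label{eq:sum}
f(Q)=\sum_{j=1}^pf(QL_j)\qquad\text{for all }Q\le P_0.
\end{equation}
If $Q\cap N=1$, this is (B1) for $QN/Q$. If $Z\le Q$, every term is zero. If $L_i\le Q$, then the $i$th term is $f(Q)$, and the others vanish because $Z\le QL_j$ for $j\ne i$. This proves the claim.

Let $U_j\in R_\R(P_0)$ be given by \eqref{eq:ind} for $L_j\trianglelefteq P_0$. If $P_0=P$, then \eqref{eq:sum} says that $f=\Dim(U_1+\dots+U_p)$. Otherwise $P/P_0$ has order $p$. It permutes the $L_j$ simply transitively, since an element of $P$ which normalizes $L_j$ centralizes $L_jZ=N$. Put $V=\Ind_{P_0}^PU_1$. The Mackey formula and the conjugation invariance of $f$ give
\[(\Dim V)(Q)=\sum_{y\in[Q\backslash P/P_0]}(\Dim U_1)(Q^y\cap P_0)=\sum_{y\in[Q\backslash P/P_0]}f\big((Q\cap P_0)\cdot yL_1y^{-1}\big).\]
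This is zero if $Q\ge Z$, and it equals $f(Q)$ if $Q\le P_0$, by \eqref{eq:sum}. Lemma \ref{lem:centralizer}, applied to $f-\Dim V$, shows that $f=\Dim V$.

\smallskip
\emph{Case 2: $P$ has no such subgroup.} Then $P$ is one of the groups in \ref{F2}. If $P$ is cyclic, put $P_0=P$. If not, let $P_0$ be a cyclic subgroup of index $2$. In the latter case the center of $P$ is $Z$, so the subgroup of order $4$ of $P_0$ is normal in $P$, contains $Z$, and has centralizer $P_0$. In both cases every nontrivial subgroup of $P_0$ contains $Z$. Hence, using Lemma \ref{lem:centralizer} when $P_0\ne P$, a Borel-Smith function which vanishes above $Z$ is determined by its value at $1$.

It now suffices to find a representation $W\ne0$ with $V^{\phantom{Z}}\!\!=\frac{f(1)}{\dim W}W$ integral and $W^Z=0$; that is, we need $W^Z=0$ and $\dim W$ to divide $f(1)=f(1)-f(Z)$. Indeed, $f$ and $\Dim V$ then vanish above $Z$ and agree at $1$. Let $W_0$ be the plane, with $P_0$ acting faithfully by rotations.
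\begin{itemize}
\item If $|P|=2$, let $W$ be the sign representation.
\item If $P$ is cyclic of order greater than $2$, let $W=W_0$. If $P$ is dihedral, let $W$ be the extension of $W_0$ to $P$ by reflections. Here $f(1)$ is even by (B2), applied to $Z$ if $p$ is odd and to the subgroup of order $4$ of $P_0$ if $p=2$.
\item If $P$ is generalized quaternion or semidihedral, let $W=\Ind_{P_0}^PW_0$. This has dimension $4$, and the generator of $Z$ acts by $-1$. Since $P$ has a subgroup $Q_8$ with center $Z$, condition (B3) gives $4\mid f(1)$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:real}
Inducing from the centralizer of a normal subgroup $(\Z/p)^2$ until one reaches the groups in \ref{F2} is Roquette's method for irreducible representations \cite{Ro}. It also underlies Bouc's rational biset functors \cite{Bo}, which are used in \cite{BY}. Here it is applied to the function $f$ itself. Lemma \ref{lem:centralizer} is related to the relations of Tornehave and Bouc among permutation representations of dihedral and extraspecial groups; see \cite{Bo}.
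\end{remark}

\section{The classification for all finite groups}

It remains to assemble the pieces. The induction from $S$ in the last paragraph below is Miller's argument from \cite[Section 6]{Mil3}.

\begin{theorem}[Miller]\label{thm:main}
For every finite group $G$, the sequence
\[0\to \Hom(G,k^\times)\to \calE_k(G)\xrightarrow{h} CF_b(G,p)\to 0\]
is split exact. The first map sends $\omega$ to the class of $k_\omega[0]$, where $k_\omega$ is the one-dimensional module given by $\omega$. If $G$ is a $p$-group, then $h\colon\calE_k(G)\to CF_b(G)$ is an isomorphism.
\end{theorem}
\begin{proof}
The map $h$ takes values in $CF_b(G,p)$ by Proposition \ref{prop:necessary}. By the K\"unneth formula, sending $C$ to the one-dimensional module $H_{h_C(1)}(C)$ defines a homomorphism $\calE_k(G)\to\Hom(G,k^\times)$. It is a retraction of the first map, which is therefore split injective. The complex $k_\omega[0]$ has all h-marks zero. Conversely, if $h_C=0$, then $C\simeq H_0(C)[0]$ by Proposition \ref{prop:pure}(a). So the sequence is exact at $\calE_k(G)$.

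Let $f\in CF_b(G,p)$. By Theorem \ref{thm:real} and Proposition \ref{prop:sphere}, there is an endotrivial complex $D$ for $S$ whose h-marks agree with $f$ on the subgroups of $S$. Its homology is the trivial module, because $S$ is a $p$-group. Since $f(Q^g)=f(Q)$ for all $g\in G$, Proposition \ref{prop:brauer}(c) shows that $\Ind_S^GD$ is $f$-pure. The homology of this complex is $k[G/S]$, which has $k$ as a direct summand because $p\nmid|G:S|$. By Proposition \ref{prop:pure}(b), $\Ind_S^GD$ has an endotrivial direct summand $C$ with $h_C=f$. Hence $h$ is surjective. The last assertion holds because $\Hom(G,k^\times)$ is trivial for a $p$-group.
\end{proof}

\end{document}
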